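\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\WW}{\mathbb W}
\newcommand{\g}{\mathfrak g}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\bH}{\mathbf H}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sh}{\mathsf h}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
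\newcommand{\ad}{\operatorname{ad}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introprop}[introtheorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Trace decategorification at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quantum trace of the categorified quantum group when the twisting parameter is a root of unity, under mild conditions on its order, for every Kac--Moody algebra whose rank two subdiagrams have finite type. The trace is a smash product of Lusztig's quantum group with the positive degree part of a current algebra, the two being joined by the quantum Frobenius map. In non-simply-laced finite type this current algebra is either twisted or Langlands dual, depending on the root of unity. The traces of cyclotomic quotients are Weyl modules for the smash product, and the traces of Webster's tensor product categorifications are tensor products of Weyl modules. The proof reduces to rank two by an amalgamation theorem for traces of KLR algebras.
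\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linear category can be decategorified by its split Grothendieck group or by its trace. The second procedure was advocated in \cite{BGHL14}, and it has been carried out for the Heisenberg category \cite{CLLS18}, the Hecke category \cite{EL16} and the categorified quantum group \cite{BHLZ17,BHLW17}. When morphism spaces are graded the trace has a one-parameter deformation, which Beliakova, Putyra and Wehrli \cite{BPW19} used to construct quantum annular link homology. For $q\in\kk^\times$, the \emph{quantum trace} of a category $\cC$ with graded morphism spaces is
\[
\Tr_q(\cC)=\Big(\bigoplus_{x}\cC(x,x)\Big)\Big/\operatorname{span}\{fg-q^{\deg f}gf\},
\]
where $f\colon y\to x$ and $g\colon x\to y$ run over homogeneous morphisms.

Let $\cU$ be the categorified quantum group of Khovanov--Lauda \cite{KL10} and Rouquier \cite{Rou08} attached to $\g$, with 2-morphisms of all degrees. A dominant weight $\lambda$ gives deformed and undeformed cyclotomic quotients $\check\cU^\lambda$ and $\cU^\lambda$. A sequence $\ul=(\lambda^{(1)},\dots,\lambda^{(n)})$ of dominant weights gives Webster's tensor product categorification $\cX^{\ul}$ \cite{Web17}. All of these are 2-representations of $\cU$, so their quantum traces are modules over the algebra $\Tr_q(\cU)$.

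In type ADE two extreme cases are understood. If $q$ is not a root of unity then only morphisms of degree zero survive, and $\Tr_q(\cU)$ is the quantum group $\dot U_q$ by \cite[Theorem 8.1]{BHLW17}. If $q=1$ then $\Tr_q(\cU)$ is the current algebra $\dot U(\g[t])$, and the traces of cyclotomic quotients are its Weyl modules \cite{BHLW17,SVV17}. Leonard and Reeks \cite{LR19} showed that the trace of $\cX^{\ul}$ is then a tensor product of Weyl modules. For $q=1$ outside finite type see \cite{SVV17} and the recent work \cite{HMSW26}.

We treat the remaining case, in which $q$ is a root of unity. Here the quantum group and a current algebra both survive. Let $\g^*$ be the Kac--Moody algebra which is the target of Lusztig's quantum Frobenius map. In \S\ref{ss:current} we define a graded current algebra $\fL=\g^*\oplus\fL_+$, with $\g^*$ in degree zero. Lusztig's divided power quantum group acts on $\fL_+$ through the Frobenius map.

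\begin{introtheorem}\label{thm:A}
Suppose that the Cartan matrix of $\g$ satisfies $a_{ij}a_{ji}\le 3$ for $i\ne j$, and that $q$ is an admissible root of unity. There is an isomorphism of graded algebras
\[
\rho\colon\ \dot\bH:=U(\fL_+)\rtimes\dot U_q\longrightarrow\Tr_q(\cU)
\]
which extends the Chern character map on $\dot U_q$.
\end{introtheorem}

The hypothesis on $\g$ covers all finite types, all affine types of rank at least three, and all simply-laced graphs. Admissibility is defined in \S\ref{ss:cartan}. It holds for all large odd orders, and in simply-laced type every root of unity other than $1$ is the square of an admissible $q$. For $\g$ simple and finite dimensional, with lacing number $r$, and for $q^2$ of order $\ell$, we have
\begin{equation}\label{eq:finite}
\fL\cong\begin{cases}\g^\vee[t]&\text{if }r\mid\ell,\\ \tilde\g[t]^\tau&\text{otherwise.}\end{cases}
\end{equation}
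Here $\g^\vee$ is the Langlands dual of $\g$, and $\tilde\g[t]^\tau$ is the twisted current algebra whose degree zero part is $\g$.

The algebra $\dot\bH$ has global and local Weyl modules $\WW(\lambda)$ and $W(\lambda)$, and its modules can be tensored.

\begin{introtheorem}\label{thm:B}
Under the same hypotheses there are isomorphisms of graded $\dot\bH$-modules
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\WW(\lambda)\cong\Tr_q(\check\cU^\lambda)$ and $W(\lambda)\cong\Tr_q(\cU^\lambda)$;
\item $W(\lambda^{(1)})\otimes\cdots\otimes W(\lambda^{(n)})\cong\Tr_q(\cX^{\ul})$.
\end{enumerate}
\end{introtheorem}

In finite type there is also a Steinberg tensor product formula (Corollary~\ref{cor:steinberg}). It realizes the Weyl modules of $\g^\vee[t]$ inside the traces of cyclotomic quotients for $\g$.

The passage to infinite type rests on a statement about KLR algebras. For a set $J$ of vertices, let $A_J$ be the quantum trace of the monoidal KLR category with colours in $J$. Let $A=A_I$, where $I$ is the set of all vertices.

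\begin{introprop}\label{prop:C}
For every symmetrizable Cartan matrix and every $q\in\kk^\times$, the algebra $A$ is generated by the $A_{\{i\}}$, and it is the colimit of the algebras $A_J$ with $|J|\le2$.
\end{introprop}

We now describe the proof of Theorem~\ref{thm:A}. A dot on a single string has class zero in the quantum trace, but symmetric polynomials on a string of thickness $\ell$ need not. It follows that bubbles commute with the small quantum group, so that $\g^*$ acts on their classes by commutators with divided powers. The elements obtained in this way satisfy the relations of $\fL$. The one delicate relation has rank one, and we prove it by adjoining a second vertex. This defines $\rho$. A triangular decomposition of the trace reduces bijectivity to KLR algebras, Proposition~\ref{prop:C} reduces it to rank two, and there we count dimensions. The deformation argument of \cite{LR19} is not available, because the modules $\WW(\lambda)$ can have torsion (Remark~\ref{rem:torsion}).

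Several ingredients adapt earlier ideas. Filtering by the number of final strings of a given colour is the method used to prove generation in \cite{BHLW17,SVV17,HMSW26}. Triangular bases for $\cU$ are studied in \cite{Bru23}. The map in Theorem~\ref{thm:B}(ii) is constructed as in \cite{LR19}. Thick strings also appear in Qi's $p$-DG categorification of the Frobenius map for $\mathfrak{sl}_2$ \cite{Qi16}. We do not treat pairs of vertices with $a_{ij}a_{ji}\ge4$, inadmissible $q$, or fields of positive characteristic.

Section~\ref{s:algebras} defines $\dot\bH$ and its Weyl modules, and Section~\ref{s:traces} collects general facts on quantum traces. Section~\ref{s:U} gives the triangular decomposition. Proposition~\ref{prop:C} is proved in Section~\ref{s:KLR}, Theorem~\ref{thm:A} in Section~\ref{s:A}, and Theorem~\ref{thm:B} in Section~\ref{s:B}.

\subsubsection*{Conventions}
The field $\kk$ is algebraically closed of characteristic zero, and $0\in\NN$. Categories are $\kk$-linear with $\ZZ$-graded morphism spaces, so they are the starred categories of \cite{BHLW17,LR19}. Functors preserve degrees. Diagrams are read from right to left and from bottom to top. We write $\Sym_n$ for the symmetric polynomials in $n$ variables.

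\section{Quantum groups and current algebras}\label{s:algebras}

In this section we construct the algebra that appears in Theorem~\ref{thm:A}. Our reference for quantum groups at roots of unity is \cite{Lus93}.

\subsection{Cartan datum}\label{ss:cartan}
Fix a Cartan datum with finite vertex set $I$, weight lattice $X$, linearly independent simple roots $\alpha_i$, fundamental weights $\Lambda_i$, and root lattice $Y$. Write
\[
(\alpha_i,\alpha_i)=2d_i,\qquad \lambda_i=\langle i,\lambda\rangle=(\alpha_i,\lambda)/d_i,\qquad a_{ij}=\langle i,\alpha_j\rangle .
\]
Except in Proposition~\ref{prop:C} and its proof, we assume $a_{ij}a_{ji}\le3$ for $i\neq j$.

For a root of unity $q\in\kk$, put $q_i=q^{d_i}$ and let $\ell_i$ be the order of $q_i^2$. Set
\[
N_i=d_i\ell_i,\qquad \alpha_i^*=\ell_i\alpha_i,\qquad Y^*=\textstyle\bigoplus_i\ZZ\alpha_i^*,\qquad a^*_{ij}=a_{ij}\ell_j/\ell_i .
\]
Then $(a_{ij}^*)$ is a generalized Cartan matrix with the same Weyl group \cite[2.2.4]{Lus93}. Let $\g^*$ be the Lie algebra with Chevalley generators $e_i,f_i,h_i$ and the Serre presentation for this matrix. Its weights are the $\mu\in X$ with $\ell_i\mid\mu_i$ for all $i$, and $h_i$ acts in weight $\mu$ by $\mu_i/\ell_i$.

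\begin{definition}
The root of unity $q$ is \emph{admissible} if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ell_i\ge2$ and $\ell_i>-a_{ij}$ for all $i\ne j$;
\item $q^{(\beta,\beta)/2}=1$ for all $\beta\in Y^*$.
\end{enumerate}
\end{definition}

Condition (b) holds if $q$ has odd order, and also if every $\ell_i$ is even. It implies $q^{(\beta,\gamma)}=1$ for $\beta,\gamma\in Y^*$. From now on $q$ is admissible unless we say otherwise.

\subsection{The quantum group}\label{ss:QG}
Let $U_q$ be Lusztig's divided power quantum group specialized at $q$, and $\dot U_q$ its idempotent form. All modules are weight modules. For $\beta\in Y$, the element $K_\beta$ acts in weight $\mu$ by $q^{(\beta,\mu)}$, and $K_i=K_{\alpha_i}$. The coproduct is
\begin{equation}\label{eq:coprod}
\Delta E_i^{(n)}=\sum_{a+b=n}q_i^{ab}E_i^{(a)}K_i^b\otimes E_i^{(b)},\qquad
\Delta F_i^{(n)}=\sum_{a+b=n}q_i^{-ab}F_i^{(a)}\otimes K_i^{-a}F_i^{(b)}.
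\end{equation}
Put $\be_i=E_i^{(\ell_i)}$ and $\bff_i=F_i^{(\ell_i)}K_i^{\ell_i}$. The $E_i$ and $\be_i$ generate $U_q^+$. For $m\in\ZZ$ we have
\begin{equation}\label{eq:binom}
\qbin{m}{\ell_i}_{q_i}=q_i^{\ell_im}\lfloor m/\ell_i\rfloor .
\end{equation}
We use three further facts, together with the analogues of the first two for $U_q^-$.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} $E_j\be_i\in\sum_kU_q^+E_k$. For $j\ne i$ this is the higher Serre relation \cite[7.1.5]{Lus93}, which applies by (a).
\item\label{Q2} The $\be_i$ satisfy the Serre relations of $\g^*$ \cite[35.1.8]{Lus93}, applied in rank two.
\item\label{Q3} A weight module for $\g^*$ becomes a $U_q$-module, its \emph{Frobenius pullback}, on which $E_i,F_i$ act as zero and $\be_i,\bff_i$ act as $e_i,f_i$.
\end{enumerate}
If the Dynkin diagram has no odd cycles, \ref{Q3} is \cite[35.1.9]{Lus93}. We deduce the general case in Remark~\ref{rem:frob}, without using the rest of this section. By \eqref{eq:coprod} and (b), Frobenius pullback respects tensor products.

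\subsection{The current algebra}\label{ss:current}
Let $\fL$ be the graded Lie algebra with generators $e_{i,m},f_{i,m},h_{i,m}$ of degree $2m$ and weights $\alpha_i^*,-\alpha_i^*,0$, for $i\in I$ and $m\in N_i\NN$. These symbols mean zero if $N_i\nmid m$. The relations, imposed on generators, are
\begin{gather}
[h_{i,m},h_{j,n}]=0,\quad [h_{i,m},e_{j,n}]=a^*_{ij}e_{j,m+n},\quad [h_{i,m},f_{j,n}]=-a^*_{ij}f_{j,m+n},\label{L1}\\
[e_{i,m},f_{j,n}]=\delta_{ij}h_{i,m+n},\label{L2}\\
[e_{i,m},e_{i,n}]=0=[f_{i,m},f_{i,n}],\label{L3}\\
(\ad e_{i,0})^{1-a^*_{ij}}e_{j,n}=0=(\ad f_{i,0})^{1-a^*_{ij}}f_{j,n}\qquad(i\neq j).\label{L4}
\end{gather}
The degree zero part of $\fL$ is $\g^*$. A subscript $+$ denotes the part of positive degree. Let $\fN^+,\fN^-,\fH$ be the subalgebras generated by the $e$'s, the $f$'s and the $h$'s. By \eqref{L1} and \eqref{L2}, $\fL=\fN^-\oplus\fH\oplus\fN^+$.

\begin{lemma}\label{lem:roots}
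In finite type every non-zero weight of $\fL$ is Weyl conjugate to some $\alpha_i^*$. Its weight space has dimension at most one in each degree in $2N_i\NN$, and vanishes in all other degrees.
\end{lemma}

\begin{proof}
The operators $\ad e_{i,0}$ and $\ad f_{i,0}$ are nilpotent on each generator, hence locally nilpotent. So the Weyl group permutes the weight spaces in each degree. Given a non-zero weight, choose a positive conjugate $\beta$ of minimal height and $i$ with $\langle i,\beta\rangle>0$. The weight $s_i\beta$ has smaller height, so it is negative, and therefore $\beta\in\NN\alpha_i^*$. By \eqref{L3}, $\beta=\alpha_i^*$ and its weight space is spanned by the $e_{i,m}$.
\end{proof}

This proves \eqref{eq:finite}, as follows. Normalize so that $d_i\in\{1,r\}$, and let $x$ stand for $e$, $f$ or $h$. If $r\mid\ell$ then $N_i=\ell$ and $a_{ij}^*=a_{ji}$, and we send $x_{i,m}$ to $x_i\otimes t^{m/\ell}$. Otherwise $\ell_i=\ell$ and $a^*_{ij}=a_{ij}$. In that case write $\g=\tilde\g^\tau$, where $\tilde\g$ has type $D_{n+1}$, $A_{2n-1}$, $E_6$, $D_4$ for $\g$ of type $B_n$, $C_n$, $F_4$, $G_2$. Choose a connected set of representatives for the $\tau$-orbits of vertices and a primitive $r$th root of unity $\zeta$. Send $x_{i,m}$ to $\sum_k\zeta^{km/\ell}x_{\tau^ki}\otimes t^{m/\ell}$, summed over the orbit of $i$. In both cases the relations hold and the map is onto. It is injective on $\fH$ because the images of the $h_{i,m}$ are independent, and on the other weight spaces by the lemma.

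\subsection{The smash product}\label{ss:smash}
Frobenius pullback makes $U(\fL_+)$ a $U_q$-module algebra. Define
\[
\bH=U(\fL_+)\rtimes U_q,\qquad \dot\bH=U(\fL_+)\rtimes\dot U_q .
\]
By \eqref{eq:coprod}, for $x\in\fL_+$ of weight $\beta$ the cross relations are $x1_\mu=1_{\mu+\beta}x$ and
\begin{equation}\label{eq:cross}
E_ix=q^{(\alpha_i,\beta)}xE_i,\quad F_ix=xF_i,\quad[\be_i,x]=[e_{i,0},x],\quad[\bff_i,x]=[f_{i,0},x].
\end{equation}
Here $q^{(\alpha_i,\beta)}=\pm1$, and the sign is $+$ if $q$ has odd order. The formula
\[
\Delta(x)=x\otimes1+K_\beta\otimes x
\]
is compatible with \eqref{eq:coprod} and \eqref{eq:cross}, by (b). It makes $\bH$ a Hopf algebra with bijective antipode.

Let $\bH^+$ be generated by $U_q^+$ and the $e_{i,m}$, let $\bH^-$ be generated by $U_q^-$ and the $f_{i,m}K_i^{\ell_i}$, and let $\bH^0$ be generated by the $h_{i,m}$, always with $m>0$. Then $\bH^+=U(\fN^+_+)U_q^+$, and the same holds for $\bH^-$ up to factors $K_\beta$. The triangular decompositions of $\fL$ and $U_q$, together with \eqref{eq:cross}, give
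\begin{equation}\label{eq:Htri}
\dot\bH1_\lambda=\bH^-\bH^+\bH^01_\lambda .
\end{equation}

\subsection{Weyl modules}
For dominant $\lambda$, the \emph{global Weyl module} $\WW(\lambda)$ is the universal $\dot\bH$-module generated by a vector $w_\lambda$ of weight $\lambda$ such that, for all $i$, the weight spaces
\[
\lambda+k\alpha_i\quad(k>0),\qquad\lambda-k\alpha_i\quad(k>\lambda_i)
\]
vanish. It equals $\bH^-\bH^0w_\lambda$. The \emph{local Weyl module} $W(\lambda)$ is its quotient by the relations $h_{i,m}w_\lambda=0$ for $m>0$.

\section{Quantum traces}\label{s:traces}

Here $q\in\kk^\times$ is arbitrary. We write $[f]$ for the class of $f$ in $\Tr_q(\cC)$; it vanishes unless $q^{\deg f}=1$. The following properties are proved exactly as for the ordinary trace, see \cite{BHLZ17,BPW19}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Functors induce maps on traces. The trace is unchanged by adjoining shifts, finite direct sums, and images of degree zero idempotents. The class of an endomorphism of a direct sum is the sum of the classes of its diagonal entries.
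\item\label{T2} $\Tr_q(\cC\otimes\mathcal D)=\Tr_q(\cC)\otimes\Tr_q(\mathcal D)$. Horizontal composition makes the trace of a monoidal category or 2-category an algebra.
\item\label{T3} For an ideal $\cI$ we have $\Tr_q(\cC/\cI)=\Tr_q(\cC)/[\cI]$, where $[\cI]$ is spanned by the classes of the endomorphisms in $\cI$. If $\cI$ is generated by the objects of a full subcategory $\mathcal B$, then $[\cI]$ is the image of $\Tr_q(\mathcal B)$.
\item\label{T4} For a polynomial ring $S$ on homogeneous generators, $\Tr_q(S)$ is the quotient of $S$ by the generators $x$ with $q^{\deg x}\ne1$.
\end{enumerate}

\begin{lemma}\label{lem:split}
Let $S$ be a graded algebra and $e$ an idempotent of degree zero. If $SeS$ is finitely generated and projective as a right or as a left $S$-module, then the sequence
\[
0\to\Tr_q(eSe)\to\Tr_q(S)\to\Tr_q(S/SeS)\to0
\]
is exact.
\end{lemma}

\begin{proof}
Passing to $S^{\mathrm{op}}$ and $q^{-1}$ if necessary, we may work with right modules. By \ref{T3} only injectivity needs proof. Let $\mathcal B$ be the category of summands of finite sums of shifts of $eS$. The module $SeS$ is projective and generated by $Se$, so it lies in $\mathcal B$. Hence $P\mapsto PeS$ is a functor from finitely generated graded projective modules to $\mathcal B$. It is the identity on $\mathcal B$, so it induces a left inverse to the first map.
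\end{proof}

\section{Categorified quantum groups}\label{s:U}

In this section we recall the properties of $\cU$ that we need and decompose its trace into three factors.

\subsection{Definition and basic properties}
We use the cyclic 2-category of \cite{BHLW16}. The double crossing of adjacent colours $i,j$ is $\pm(y_i^{-a_{ij}}-y_j^{-a_{ji}})$, with the sign given by an orientation of the Dynkin diagram, and the double crossing of distinct non-adjacent colours is $1$. Here $y_i$ is a dot on the $i$-string, of degree $2d_i$. Let $\cR$ be the monoidal KLR category, whose objects are the words in $I$. It acts both on upward and on downward strings. Put
\[
T=\Tr_q(\cU),\qquad A=\Tr_q(\cR),\qquad \Pi=\kk[p_{i,r}\mid i\in I,\ r\geq1],\qquad B=\Tr_q(\Pi),
\]
where $\deg p_{i,r}=2d_ir$. By \ref{T4}, $B$ is the polynomial ring on the $p_{i,r}$ with $\ell_i\mid r$.

\begin{enumerate}[label=(U\arabic*)]
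\item\label{U1} For $i\ne j$, sideways crossings give an isomorphism $\cE_i\cF_j1_\mu\cong\cF_j\cE_i1_\mu$ of degree zero, through which dots and crossings slide. For $i=j$ the same holds modulo 2-morphisms that factor through shorter words in $\cE_i$ and $\cF_i$. Moreover $\cE_i\cF_i1_\mu$ is a summand of a sum of $\cF_i\cE_i1_\mu$ and shifts of $1_\mu$.
\item\label{U2} There are isomorphisms $b_\mu\colon\Pi\to\End(1_\mu)$, given by power sums of bubbles, such that
\begin{equation}\label{eq:slide}
b_{\mu+\alpha_j}(p_{i,r})\circ1_{\cE_j}-1_{\cE_j}\circ b_\mu(p_{i,r})=a_{ij}\,y_j^{rd_i/d_j}.
\end{equation}
The right side is zero if the exponent is not an integer, and its sign is reversed for $\cF_j$. This is the logarithm of the bubble slide relations \cite[\S3.2]{BHLW16}; compare \cite[\S3.2]{LR19}.
\item\label{U3} Fix a minimal diagram for each matching of the endpoints of two words, and a position for dots on each string. These diagrams, with any numbers of dots and with a monomial of $\Pi$ on the right, form a basis of the space of 2-morphisms \cite[Theorem A]{Web16}.
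\item\label{U4} The Grothendieck groups of $\cR$ and $\cU$ are the integral forms of $U^+$ and $\dot U$ \cite{KL09,KL10,KL11,Web16}.
\end{enumerate}

A shift multiplies the class of an identity morphism by $q^{\pm1}$. The sign of the exponent is immaterial, since the bar involution fixes the generators of the quantum group. So \ref{U4} gives Chern character homomorphisms $U_q^+\to A$ and $\dot U_q\to T$, which we omit from the notation. The first is injective. Indeed, modulo its graded radical a KLR algebra is Morita equivalent to a product of copies of $\kk$, one for each indecomposable projective module up to shift.

\subsection{Triangular decomposition}

\begin{proposition}\label{prop:tri}
For $\lambda\in X$, placing downward diagrams, upward diagrams and bubbles side by side gives an isomorphism
\[
A\otimes A\otimes B\longrightarrow T1_\lambda .
\]
The class of an endomorphism of a word of length at most $n$ lies in the span of the products with at most $n$ strings.
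\end{proposition}

\begin{proof}
Let $\cC_n$ be the full subcategory on the words $\cF_{\mathbf i}\cE_{\mathbf j}1_\lambda$ of length at most $n$. By \ref{U1}, every word of length at most $n$ is a summand of a sum of shifts of objects of $\cC_n$. In particular $T1_\lambda=\varinjlim\Tr_q(\cC_n)$.

Choose the basis in \ref{U3} to consist of products $xhz$ of the following kind. The diagram $z$ contains the dotted caps and $x$ contains the dotted cups. In both, the through strings are undotted and do not cross each other. The middle factor $h$ runs over a basis of $\cR\otimes\cR\otimes\Pi$. Thus $z$ is an identity or shortens the word, and $x$ is an identity or lengthens it. Let $\mathcal H_n$ be the part of $\cR\otimes\cR\otimes\Pi$ with $n$ strings, and let $\cI\subset\cC_n$ be the ideal generated by the objects of $\cC_{n-1}$.

We claim that composition gives an isomorphism
\begin{equation}\label{eq:balanced}
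\cC_n(-,b)\otimes_{\cC_{n-1}}\cC_n(a,-)\longrightarrow\cI(a,b).
\end{equation}
Consider a tensor $xhz\otimes x'h'z'$. If $z$ or $x'$ is not an identity, move it across the tensor sign; this shortens the middle object. Otherwise the tensor equals $xhh'\otimes z'$. By induction the left side is spanned by the tensors $xh\otimes z$ with fewer than $n$ through strings. Their images are distinct basis vectors, which proves the claim. It also shows that $\cC_n=\cI\oplus\mathcal H_n$.

Define a linear map from the endomorphisms in $\cC_n$ to $\Tr_q(\cC_{n-1})\oplus\Tr_q(\mathcal H_n)$. Send $h\in\mathcal H_n$ to its class. Send a composite $fg$ through an object of $\cC_{n-1}$ to $q^{\deg f}[gf]$, which is well defined by \eqref{eq:balanced}. For any morphism $u$, the images of $ufg$ and $fgu$ are $q^{\deg u+\deg f}[guf]$ and $q^{\deg f}[guf]$. So the trace relations are respected. The resulting map is left inverse to
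\[
\Tr_q(\cC_{n-1})\oplus\Tr_q(\mathcal H_n)\longrightarrow\Tr_q(\cC_n),
\]
which is onto by \ref{T3}. Induction on $n$ and \ref{T2} complete the proof.
\end{proof}

\section{Trace of the KLR category}\label{s:KLR}

In this section we prove Proposition~\ref{prop:C} and compute $A$ in finite type. In \S\ref{ss:parabolic} and \S\ref{ss:amalgam} the Cartan matrix, the homogeneous KLR parameters and $q\in\kk^\times$ are arbitrary.

\subsection{Parabolic subcategories}\label{ss:parabolic}
For $J\subseteq I$, let $\cR_J$ be the full subcategory of words in $J$. Let $A_J=\Tr_q(\cR_J)$, and let $A_J'$ be its augmentation ideal. Let $\cC_J$ be the full subcategory of $\cR$ on the words whose \emph{last} letter lies in $J$.

Cut a word into a left block and a right block. By the basis theorem for KLR algebras and the double coset decomposition of the symmetric group, its endomorphisms are spanned by products
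\begin{equation}\label{eq:coset}
(a_1\otimes a_2)\,\psi_{(s)}\,(b_1\otimes b_2),\qquad s\ge0 .
\end{equation}
The outer factors act on the two blocks separately. The diagram $\psi_{(s)}$ exchanges the last $s$ strings of the left block with the first $s$ strings of the right block.

\begin{proposition}\label{prop:parabolic}
Horizontal composition gives an isomorphism $A\otimes_{A_J}A_J'\to\Tr_q(\cC_J)$.
\end{proposition}

\begin{proof}
Let $\bar\cR$ be the quotient of $\cR$ by the ideal generated by the objects of $\cC_J$. Choose a subspace $V\subseteq A$, graded by weight and degree, which maps isomorphically onto $\Tr_q(\bar\cR)$. We show that
\[
V\otimes A_J'\to\Tr_q(\cC_J)\ \text{ is onto},\qquad V\otimes A_J\to A\ \text{ is bijective}.
\]
These two statements imply the proposition.

Let $\cC^n$ consist of the words whose last $n$ letters lie in $J$, so that $\cC^1=\cC_J$. Take an object of $\cC^n$ and let the right block consist of its last $n$ letters. If $s>0$ in \eqref{eq:coset}, then the last $s$ strings of the left block enter the right block. Their colours therefore lie in $J$, and the product factors through $\cC^{n+1}$. If $s=0$, the product is $g\otimes f$ with $f$ in $\cR_J$. By \ref{T3}, $[g]$ lies in $V$ modulo classes from $\cC^1$. Hence $[g\otimes f]$ lies in $V[f]$ modulo classes from $\cC^{n+1}$. In a fixed weight $\cC^n$ is empty for large $n$, so descending induction shows that both maps are onto.

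For injectivity, identify words with projective modules over the KLR algebras $R_\beta$. Let $\gamma$ be a sum of simple roots in $J$. Restriction from $R_\beta$ to $R_{\beta-\gamma}\otimes R_\gamma$ preserves finitely generated projective modules \cite[\S2.6]{KL09}. Following it by the quotient $\cR\to\bar\cR$ in the first factor gives a map
\[
r_\gamma\colon A\longrightarrow\Tr_q(\bar\cR)\otimes A_J .
\]
Take endomorphisms $g$ of a word $P'$ and $f$ of a word $P$ in $J$ of weight $\gamma'$. The restriction of the induced module $P'\circ P$ has the Mackey filtration of \cite[\S2.6]{KL09}. This filtration is natural in $P'$ and $P$ and its subquotients are projective. By \ref{T1} we may therefore compute $r_\gamma[g\otimes f]$ on the subquotients.

If some strings of $P$ go to the first factor, they sit at its right end, and the subquotient vanishes in $\bar\cR$. So $r_\gamma[g\otimes f]=0$ unless $\gamma'\le\gamma$. If $\gamma'=\gamma$, the only surviving subquotient is $P'\boxtimes P$, and $r_\gamma[g\otimes f]=[\bar g]\otimes[f]$. Now take a non-zero element of $V\otimes A_J$, and let $\gamma$ be a minimal weight occurring in its second factor. Then $r_\gamma$ does not kill its image in $A$.
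\end{proof}

\subsection{Reduction to rank two}\label{ss:amalgam}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
Every non-empty word lies in some $\cC_{\{i\}}$. So Proposition~\ref{prop:parabolic} gives $A=\kk+\sum_iAA'_{\{i\}}$, and generation follows by induction on height.

Let $\pi\colon\tilde A\to A$ be the map from the colimit. Fix a weight $\beta\ne0$ and assume that $\pi$ is bijective in weights of smaller height. For $1\le|J|\le2$, Proposition~\ref{prop:parabolic} allows us to define
\[
\sigma_J\colon\Tr_q(\cC_J)_\beta=(A\otimes_{A_J}A_J')_\beta\longrightarrow\tilde A_\beta,\qquad b\otimes a\longmapsto\pi^{-1}(b)\,a .
\]
These maps are compatible with the inclusions $\cC_{\{i\}}\subseteq\cC_{\{i,j\}}$. For an endomorphism $f$ of a word of weight $\beta$ ending in $i$, put $\sigma(f)=\sigma_{\{i\}}[f]$.

A trace relation involves only two words. If they end in $i$ and $j$, then both lie in $\cC_{\{i,j\}}$, where $\sigma$ agrees with $\sigma_{\{i,j\}}$. Hence $\sigma$ descends to $A_\beta$. The space $\tilde A_\beta$ is spanned by products $ba$ with $a\in A'_J$ and $|J|\le2$, and $\sigma\pi$ fixes these. So $\pi$ is injective in weight $\beta$.
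\end{proof}

\begin{remark}\label{rem:frob}
The nilHecke algebra on $n$ strings is Morita equivalent to $\Sym_n$, so $A_{\{i\}}=\bigoplus_n\Tr_q(\Sym_n)$. This lies in non-negative degrees, and its degree zero part is spanned by the $E_i^{(n)}$. By generation, $A$ lies in non-negative degrees and its degree zero part is $U_q^+$. The same holds for each $A_J$. Hence $U_q^+$ is the colimit of its subalgebras of rank at most two. By \cite[31.1.3]{Lus93}, $\dot U_q$ then has a presentation in which each relation involves at most two vertices. So \ref{Q3} follows from its rank two case.
\end{remark}

The next lemma will be used for cyclotomic quotients. Call an ideal \emph{stable} if it is closed under adding strings on the left.

\begin{lemma}\label{lem:ideal}
Let $\cI$ be a stable ideal of $\cR_{\{i\}}\otimes\Pi$, and let $\mathcal J$ be the stable ideal of $\cR\otimes\Pi$ that it generates. Then $[\mathcal J]=A\cdot[\cI]$ in $A\otimes B$.
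\end{lemma}

\begin{proof}
The space $[\mathcal J]$ is spanned by classes $[(1\otimes\theta)\phi]$. Here $\theta\in\cI$ acts on $n$ strings, and $\phi$ is an endomorphism in $\cR$ of a word ending in $i^n$. Write $\phi$ as in \eqref{eq:coset}, with right block $i^n$. If $s=0$, the class lies in $A\cdot[\cI]$. If $s>0$, all strings crossed by $\psi_{(s)}$ have colour $i$. Use the trace relation to move $a_1\otimes1$ from the top to the bottom. The class becomes a multiple of $[(1\otimes\theta')\phi']$, where
\[
\theta'=(1\otimes\theta a_2)\,\psi_{(s)}\,(1\otimes b_2)\in\cI
\]
acts on $n+s$ strings. We conclude by descending induction on $n$.
\end{proof}

\subsection{Dimensions in finite type}
For a root $\alpha$ conjugate to $\alpha_i$, write $\ell_\alpha=\ell_i$ and $N_\alpha=N_i$.

\begin{lemma}\label{lem:dim}
In finite type, the character of $A$, with $z$ recording weight and $s$ recording degree, is
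\begin{equation}\label{eq:char}
\prod_{\alpha>0}\frac1{1-z^\alpha}\prod_{r\ge1}\frac1{1-s^{2rN_\alpha}z^{\ell_\alpha\alpha}} .
\end{equation}
\end{lemma}

\begin{proof}
The Noetherian algebra $R_\beta$ is affine quasi-hereditary \cite{BKM14,KlL15}, \cite[\S10.1]{Kle15}. That is, it has a chain of ideals indexed by the decompositions $\beta=\sum m_\alpha\alpha$ into positive roots, with the following properties. Each step is generated by an idempotent and is projective over the corresponding quotient ring. Its corner algebra is graded Morita equivalent to $\bigotimes_\alpha\Sym_{m_\alpha}$, with variables of degree $(\alpha,\alpha)$.

By Lemma~\ref{lem:split}, \ref{T2} and \ref{T4}, the character of $A$ is the product over $\alpha>0$ of
\[
\sum_{m\ge0}\frac{z^{m\alpha}}{\prod_{1\le r\le m/\ell_\alpha}(1-s^{2rN_\alpha})}
=\frac{1-z^{\ell_\alpha\alpha}}{1-z^\alpha}\prod_{r\ge0}\frac1{1-s^{2rN_\alpha}z^{\ell_\alpha\alpha}} .\qedhere
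\]
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{s:A}

We first construct elements of the trace which satisfy the relations of $\fL$, and then show that the resulting map is bijective. To avoid writing idempotents we work in
\[
\hat T=\bigoplus_{\beta\in Y}\hat T_\beta,\qquad\hat T_\beta=\prod_{\mu\in X}1_{\mu+\beta}T1_\mu .
\]
The algebra $U_q$ maps to $\hat T$. The adjoint action $u\triangleright x=\sum u_{(1)}xS(u_{(2)})$ makes $\hat T$ a weight module and a module algebra.

\subsection{Invariants of the small quantum group}
Put
\[
C=\Big\{x\in\bigoplus_{\beta\in Y^*}\hat T_\beta\ \Big|\ E_i\triangleright x=F_i\triangleright x=0\text{ for all }i\Big\}.
\]
This is a subalgebra. An element of weight zero lies in $C$ exactly when it commutes with all $E_i$ and $F_i$.

\begin{lemma}\label{lem:C}
The subalgebra $C$ is stable under $U_q$. It is the Frobenius pullback of a $\g^*$-module on which $e_i$ and $f_i$ act by the derivations $[\be_i,-]$ and $[\bff_i,-]$.
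\end{lemma}

\begin{proof}
Let $x\in C$. Then $E_j\be_i\triangleright x=0$ by \ref{Q1}. The commutator of $F_j$ and $\be_i$ is zero or a Cartan multiple of $E_i^{(\ell_i-1)}$. Since $\ell_i\ge2$, this gives $F_j\be_i\triangleright x=0$. So $C$ is stable under $\be_i$, and similarly under $\bff_i$.

The Serre relations hold by \ref{Q2}. In the commutation formula for $E_i^{(\ell_i)}$ and $F_i^{(\ell_i)}$, only the extreme terms act non-trivially on $C$. By \eqref{eq:binom}, $[\be_i,\bff_j]$ acts in weight $\beta$ by $\delta_{ij}\langle i,\beta\rangle/\ell_i$. This gives the action of $\g^*$. Finally, \eqref{eq:coprod} and the identity $ux=\sum(u_{(1)}\triangleright x)u_{(2)}$ show that $\be_i\triangleright x=[\be_i,x]$ and $\bff_i\triangleright x=[\bff_i,x]$.
\end{proof}

Symmetric polynomials in the dots act on the divided powers $\cE_i^{(n)}$ and $\cF_i^{(n)}$. By \ref{T4},
\[
\Tr_q(\Sym_{\ell_i})=\kk[t_i],\qquad t_i=(-1)^{\ell_i-1}y_1\cdots y_{\ell_i}.
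\]
In this ring the $k$th power sum is $\ell_it_i^{k/\ell_i}$ if $\ell_i\mid k$, and zero otherwise. For $m\in N_i\NN$, define elements of $\hat T$ by
\[
\se_{i,m}=\big[t_i^{m/N_i}\text{ on }\cE_i^{(\ell_i)}\big],\qquad
\sff_{i,m}=\big[t_i^{m/N_i}\text{ on }\cF_i^{(\ell_i)}\big]K_i^{\ell_i},\qquad
\sh_{i,m}=\ell_i^{-1}\big[b(p_{i,m/d_i})\big],
\]
the last only for $m>0$. Thus $\se_{i,0}=\be_i$ and $\sff_{i,0}=\bff_i$.

On a single string, $[y_j^k]=q_j^2[y_j^k]$ for $k>0$, so this class vanishes. By \eqref{eq:slide}, $\sh_{i,m}$ therefore commutes with all $E_j$ and $F_j$, and lies in $C$. Applying \eqref{eq:slide} to $\ell_j$ strings gives
\begin{equation}\label{eq:he}
[\sh_{i,m},\se_{j,n}]=a_{ij}^*\se_{j,m+n},\qquad[\sh_{i,m},\sff_{j,n}]=-a_{ij}^*\sff_{j,m+n}.
\end{equation}
Taking $j=i$ and $n=0$, Lemma~\ref{lem:C} shows that $\se_{i,m}$ and $\sff_{i,m}$ lie in $C$ for $m>0$.

\subsection{Relations in rank one}

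\begin{lemma}\label{lem:ee}
We have $[\se_{i,m},\se_{i,n}]=0=[\sff_{i,m},\sff_{i,n}]$.
\end{lemma}

\begin{proof}
Under the Morita equivalence between the nilHecke algebra and $\Sym_{2\ell_i}$, the object $\cE_i^{(\ell_i)}\cE_i^{(\ell_i)}$ corresponds to a shift of the module $\Sym_{\ell_i}\otimes\Sym_{\ell_i}$. Symmetric polynomials on the two thick strings act by multiplication. Exchanging the tensor factors is a module automorphism of degree zero. It conjugates $t_i^a\otimes t_i^b$ to $t_i^b\otimes t_i^a$, so these have the same class. The same argument applies to downward strings.
\end{proof}

\begin{lemma}\label{lem:ef}
For $m>0$ we have $[\se_{i,m},\bff_i]=\sh_{i,m}$.
\end{lemma}

\begin{proof}
This is an identity in the trace of the rank one 2-category for the vertex $i$. By Proposition~\ref{prop:tri}, that trace embeds in $T1_\mu$ for any Cartan datum containing $i$. So we may assume that $I=\{i,j\}$ has type $A_2$ with $d_j=d_i$. The root $q$ is admissible for this datum. Put $c=[\se_{i,m},\bff_i]$, an element of $C$ of weight zero.

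By \ref{U1}, the two terms of $c1_\mu$ agree modulo classes of endomorphisms of words in $\cE_i,\cF_i$ of length less than $2\ell_i$. Also $\Tr_q(\Sym_k)=\kk$ for $k<\ell_i$. So Proposition~\ref{prop:tri} in rank one gives
\[
c1_\mu=\sum_{0\le k<\ell_i}F_i^{(k)}E_i^{(k)}P_{k,\mu}1_\mu ,
\]
where $P_{k,\mu}$ is a polynomial in the $\sh_{i,n}$ which depends on $\mu$ only through $\mu_i$.

The element $E_j$ commutes with $c$, with $F_i^{(k)}$ and with the $\sh_{i,n}$. Therefore
\[
\sum_kF_i^{(k)}E_jE_i^{(k)}P_{k,\mu}1_\mu=\sum_kF_i^{(k)}E_i^{(k)}E_jP_{k,\mu+\alpha_j}1_\mu .
\]
For $k\ge1$, the elements $E_jE_i^{(k)}$ and $E_i^{(k)}E_j$ form the canonical basis of their weight space in $U_q^+$, so they are independent in $A$. Proposition~\ref{prop:tri} now gives $P_{k,\mu}=0$ for $k\ge1$, and $P_{0,\mu}=P_{0,\mu+\alpha_j}$. As $\langle i,\alpha_j\rangle=-1$, the polynomial $P_{0,\mu}$ is independent of $\mu$. Thus $c-\sh_{i,m}=P(\sh_{i,n})$ for a polynomial $P$ which is homogeneous of positive degree.

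By Lemmas~\ref{lem:C} and \ref{lem:ee} and by \eqref{eq:he},
\[
[\be_i,c]=[\se_{i,m},[\be_i,\bff_i]]=-2\se_{i,m}=[\be_i,\sh_{i,m}].
\]
So $P(\sh_{i,n})$ commutes with $\be_i$. By \eqref{eq:he} and Proposition~\ref{prop:tri}, this says
\[
P(\sh_{i,n}+2t_i^{n/N_i})=P(\sh_{i,n})\qquad\text{in }\kk[t_i]\otimes B .
\]
Hence $P$ is invariant under translation by $(2a,2a^2,2a^3,\dots)$ for every $a\in\kk$. In characteristic zero, sums of such vectors are Zariski dense in any finite set of coordinates. So $P$ is constant, and therefore zero.
\end{proof}

\subsection{The homomorphism}

\begin{proposition}\label{prop:rho}
There is a homomorphism of graded algebras $\rho\colon\dot\bH\to T$ which extends the Chern character and sends $e_{i,m},f_{i,m},h_{i,m}$ to $\se_{i,m},\sff_{i,m},\sh_{i,m}$ for $m>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:C} we can form the Lie algebra $\g^*\ltimes C$. Send the degree zero generators of $\fL$ to the Chevalley generators of $\g^*$, and the others to the stated elements of $C$. We check the relations.

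Relation \eqref{L1} follows from \eqref{eq:he}, and \eqref{L3} is Lemma~\ref{lem:ee}. For $i\ne j$, \eqref{L2} follows from \ref{U1}. For $i=j$ and $n=0$ it is Lemma~\ref{lem:ef}, or a relation of $\g^*$. Applying $\ad h_{i,n}$ to this case gives $[e_{i,m},f_{i,n}]=[e_{i,m+n},f_{i,0}]$, which is the general case.

For \eqref{L4} with $n>0$, we use an element $h$ satisfying
\[
[h,e_{i,0}]=0,\qquad[h,e_{j,0}]=e_{j,n}.
\]
If $N_i\nmid n$, take $h=h_{j,n}/2$. Otherwise take a suitable combination of $h_{i,n}$ and $h_{j,n}$, which exists because $a^*_{ij}a^*_{ji}\neq4$. Applying $\ad h$ to the Serre relation of $\g^*$ gives \eqref{L4}. The argument for the $f$'s is the same.

We obtain a $\g^*$-equivariant Lie homomorphism $\fL_+\to C$. By Lemma~\ref{lem:C}, the induced algebra map $U(\fL_+)\to\hat T$ is equivariant for the adjoint action of $U_q$. So it extends to the smash product.
\end{proof}

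\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:tri}, upward diagrams embed $A$ in $\hat T$. So $\rho$ restricts to a map $\rho^+\colon\bH^+\to A$.

We first show that $\rho^+$ is onto. The space $\Tr_q(\Sym_n)\subset A_{\{i\}}$ is spanned by products of power sums on $\cE_i^{(n)}$. By \eqref{eq:slide}, these are obtained from $E_i^{(n)}$ by applying the derivations $\ad\sh_{i,m}$. These derivations preserve the subalgebra generated by $E_i$ and the $\se_{i,m}$, and that subalgebra contains $E_i^{(n)}$. It is therefore all of $A_{\{i\}}$. By Proposition~\ref{prop:C}, $\rho^+$ is onto. In the same way, the subalgebra $\bH^+_J$ on the generators with colours in $J$ maps onto $A_J$.

Now let $|J|\le2$. Then $J$ has finite type. By Lemma~\ref{lem:roots} and the PBW theorem, the character of $\bH_J^+$ is bounded coefficientwise by the product \eqref{eq:char} for $J$. By Lemma~\ref{lem:dim}, $\bH_J^+\to A_J$ is an isomorphism. The inverses of these isomorphisms are compatible as $J$ varies. By Proposition~\ref{prop:C} they extend to a homomorphism $A\to\bH^+$, which is left inverse to $\rho^+$ on generators. So $\rho^+$ is an isomorphism.

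The same proof shows that $\bH^-$ maps isomorphically onto the copy of $A$ formed by downward diagrams. The commutative algebra $\bH^0$ maps isomorphically onto $B$, since its generators map to a set of polynomial generators. By Proposition~\ref{prop:tri}, the composite
\[
\bH^-\otimes\bH^+\otimes\bH^0\longrightarrow\dot\bH1_\lambda\xrightarrow{\ \rho\ }T1_\lambda
\]
is bijective. The first map is onto by \eqref{eq:Htri}, so $\rho$ is bijective.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{s:B}

By Theorem~\ref{thm:A}, the quantum trace of any graded 2-representation of $\cU$ is a graded $\dot\bH$-module. We identify this module for cyclotomic quotients and then for tensor products.

\subsection{Cyclotomic quotients}
The category $\check\cU^\lambda$ is the quotient of $\cU1_\lambda$ by the diagrams with an upward string at the far right. Its quotient by the bubbles of positive degree at the far right is $\cU^\lambda$. We use two standard facts, see \cite[\S3]{Web17} and \cite[\S4]{Rou12}.
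\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Up to the operations in \ref{T1}, $\check\cU^\lambda$ is the quotient of $\cR\otimes\Pi$ by the stable ideal generated by the rank one relations. For each $i$, these kill the elementary symmetric functions of colour $i$ and index greater than $\lambda_i$, and impose the deformed cyclotomic relation on the last string.
\item\label{C2} In rank one, the weight $\lambda-k\alpha_i$ part of $\check\cU^\lambda$ is Morita equivalent to $\Sym_k\otimes\Sym_{\lambda_i-k}$ if $0\le k\le\lambda_i$, and is zero otherwise.
\end{enumerate}
It follows that there is a surjection $\WW(\lambda)\to\Tr_q(\check\cU^\lambda)$ sending $w_\lambda$ to the class of the empty diagram.

\begin{lemma}\label{lem:rankone}
In rank one this surjection is an isomorphism.
\end{lemma}

\begin{proof}
Drop the index $i$ and put $n=\lambda_i$, so that $\ell$ stands for $\ell_i$ and $\fL=\mathfrak{sl}_2[t]$. For $0\le k_0<\ell$, let $M$ be the sum of the weight spaces $\lambda-k\alpha$ of $\WW(\lambda)$ with $k\equiv k_0\pmod\ell$. We may assume $k_0\le n$, since otherwise $M=0$. Put $n'=\lfloor(n-k_0)/\ell\rfloor$.

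The space $M$ is spanned by the vectors $xF^{(k)}w_\lambda$ with $x\in U(\fL_+)$ and $k\equiv k_0$. Let $H=[\be,\bff]$. By \eqref{eq:binom},
\begin{align*}
HF^{(k)}w_\lambda&=q_i^{\ell n}\left(\qbin{k+\ell}{\ell}\qbin{n-k}{\ell}-\qbin{n-k+\ell}{\ell}\qbin{k}{\ell}\right)F^{(k)}w_\lambda\\
&=\big(n'-2\lfloor k/\ell\rfloor\big)F^{(k)}w_\lambda .
\end{align*}
By \eqref{eq:cross}, $[H,x]=[h_0,x]$ for $x\in\fL_+$. Hence $H$ acts on the whole weight space $\lambda-k\alpha$ by $n'-2\lfloor k/\ell\rfloor$. It follows that $\be$, $\bff$, $H$ and $\fL_+$ make $M$ an $\mathfrak{sl}_2[t]$-module. It is generated by $F^{(k_0)}w_\lambda$, a highest weight vector of weight $n'$ which is killed by $\bff^{n'+1}$.

So $M$ is a quotient of the classical global Weyl module of highest weight $n'$. The weight $n'-2k'$ space of that module is $\Sym_{k'}\otimes\Sym_{n'-k'}$ \cite{CP01}. Thus the graded dimension of $\WW(\lambda)$ in weight $\lambda-k\alpha$ is at most that of
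\begin{equation}\label{eq:sl2}
\Sym_{\lfloor k/\ell\rfloor}\otimes\Sym_{\lfloor(n-k)/\ell\rfloor},
\end{equation}
with variables of degree $2N_i$. By \ref{C2} and \ref{T4}, this is the graded dimension of the trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)}]
Identify $A\otimes B$ with $\bH^-\otimes\bH^0$. By \ref{C1}, \ref{T3} and Lemma~\ref{lem:ideal},
\[
\Tr_q(\check\cU^\lambda)=(A\otimes B)\Big/\sum_iA\,\mathcal K_i\,B,
\]
where $\mathcal K_i$ is the kernel of the corresponding map in rank one. By Lemma~\ref{lem:rankone}, $\mathcal K_i$ annihilates every vector of weight $\lambda$ in $\WW(\lambda)$. So acting on $w_\lambda$ defines a map $\Tr_q(\check\cU^\lambda)\to\WW(\lambda)$, which is inverse to the surjection above. On both sides, passing to the undeformed version is the quotient by the right action of the positive degree part of $B$.
\end{proof}

\begin{remark}\label{rem:torsion}
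Take $\g=\mathfrak{sl}_2$ and highest weight $\ell$. By \eqref{eq:sl2}, the two extreme weight spaces of $\WW(\lambda)$ are free of rank one over the highest weight algebra $\kk[t]$. The other weight spaces are one-dimensional, and so they are torsion. This contrasts with the freeness on which the proof in \cite{LR19} depends.
\end{remark}

For a dominant weight $\mu$ of $\g^*$, let $\WW_\fL(\mu)$ be the global Weyl module of $\fL$. It is generated by a vector $w$ of weight $\mu$, subject to $\fN^+w=0$ and $f_{i,0}^{\mu_i/\ell_i+1}w=0$. Let $W_\fL(\mu)$ be its quotient by $\fH_+w=0$. Both are $\dot\bH$-modules, with $U_q$ acting by Frobenius pullback. Let $\St$ be the Steinberg module of $U_q$, of highest weight $\varsigma=\sum_i(\ell_i-1)\Lambda_i$, with $\fL_+$ acting as zero.

\begin{corollary}\label{cor:steinberg}
In finite type,
\[
\Tr_q(\check\cU^{\varsigma+\mu})\cong\WW_\fL(\mu)\otimes\St,\qquad\Tr_q(\cU^{\varsigma+\mu})\cong W_\fL(\mu)\otimes\St .
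\]
\end{corollary}

\begin{proof}
Put $\lambda=\varsigma+\mu$, and let $u^-\subset U_q^-$ be generated by the $F_i$. By \cite[35.4.2, 35.4.4]{Lus93}, $U_q^-$ is spanned by products of $u^-$ with monomials in the $F_i^{(\ell_i)}$, and $u^-$ maps isomorphically onto $\St$.

There is a map $\WW(\lambda)\to\WW_\fL(\mu)\otimes\St$ matching highest weight vectors. Applying $u^-$ shows that its image contains $w\otimes\St$. If the image contains $v\otimes\St$, then by the coproduct it contains $xv\otimes\St$ for $x\in\fL_+$ and for $x=f_{i,0}$. So the map is onto.

By \ref{Q2} and \eqref{eq:cross}, $\fN^-$ acts on $\WW(\lambda)$ with $f_{i,0}$ acting as $\bff_i$. Put $M=U(\fN^-)\bH^0w_\lambda$, so that $\WW(\lambda)=u^-M$. By the PBW theorem, the relations of $\WW_\fL(\mu)$, regarded as a quotient of $U(\fN^-)\otimes\bH^0$, are generated under $U(\fN^-)$ by those of weights in $\mu-\NN\alpha_i^*$, for $i\in I$. These hold in $M$ by the case $k_0=0$ of the proof of Lemma~\ref{lem:rankone}. Thus $M$ is a quotient of $\WW_\fL(\mu)$. Comparing graded characters shows that the surjection is an isomorphism. The local statement follows by taking quotients.
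\end{proof}

\subsection{Tensor product algebras}
Morphisms in $\cX^{\ul}$ are spanned by diagrams with $n$ additional red strings, and $\cU$ acts on the left. We follow the conventions of \cite[\S4]{LR19} and need two properties.
\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} Adding a red string labelled $\mu$ at the far left is a functor $\iota\colon\cX^{\ul}\to\cX^{(\ul,\mu)}$ which raises weights by $\mu$. Crossing an upward string with the red string gives an isomorphism $\cE_i\iota\cong\iota\cE_i$ of degree zero, compatible with dots and crossings. The bubbles $b(p_{i,r})$ pass through the red string unchanged. The last statement involves only one colour, and is the undeformed case of the bubble slide formula of \cite[\S4.2]{LR19}.
\item\label{X2} Each weight part of $\cX^{\ul}$ is Morita equivalent to a finite dimensional standardly stratified algebra \cite[\S5]{Web17}. Thus it has a chain of ideals to which Lemma~\ref{lem:split} applies. The corner algebras are the weight parts of $\cU^{\lambda^{(1)}}\otimes\cdots\otimes\cU^{\lambda^{(n)}}$, and they are spanned by the images of diagrams of downward strings without red--black crossings.
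\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii)}]
By \ref{X2}, Lemma~\ref{lem:split} and part (i), the two sides have the same finite dimension in each weight. They are integrable, with finitely many weights on each $\alpha_i$-string. Put $Z=\Tr_q(\cX^{\ul})$ and $Z'=\Tr_q(\cX^{(\ul,\mu)})$. By induction on $n$ it suffices to construct a surjection $Z\otimes W(\mu)\to Z'$.

Let $\mathbf B\subset\bH$ be the Hopf subalgebra generated by $\bH^+$, $\bH^0$ and the Cartan part of $U_q$. Let $\kk_\mu$ be its graded one-dimensional module of weight $\mu$, and put $M(\mu)=\bH\otimes_{\mathbf B}\kk_\mu$. By \ref{X1} and the formulas for the coproduct, $\iota$ induces a $\mathbf B$-linear map $Z\otimes\kk_\mu\to Z'$. Frobenius reciprocity and the tensor identity give an $\bH$-linear map
\[
\varphi\colon Z\otimes M(\mu)\longrightarrow Z'.
\]
By \ref{X2}, $Z'$ is spanned by classes of diagrams without red--black crossings. Hence $Z'=\bH^-\iota(Z)$, and $\varphi$ is onto.

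The vectors $v\in M(\mu)$ with $\varphi(Z\otimes v)=0$ form a submodule. It remains to show that this submodule contains the weight spaces $\mu-k\alpha_i$ with $k>\mu_i$. Let $\bH_i$ be the Hopf subalgebra generated by the Cartan part of $U_q$ and the generators of colour $i$. Let $M_i$ be the $\bH_i$-submodule generated by the highest weight vector of $M(\mu)$; it contains these weight spaces.

Let $Z_0$ be the sum of the weight spaces of $Z$ along one $\alpha_i$-string, and let $Z_0'\subset Z'$ be the sum along its translate by $\mu$. Both are finite dimensional $\bH_i$-modules. The map $\varphi$ induces an $\bH_i$-linear map $M_i\to\Hom(Z_0,Z_0')$. Its image is a finite dimensional module whose $\alpha_i$-weights are at most $\mu_i$. By Weyl symmetry they are at least $-\mu_i$. So the required weight spaces map to zero, and $\varphi$ factors through $Z\otimes W(\mu)$.
\end{proof}

\end{document}
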